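\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Multi-solitons for the Schr\"odinger--Newton equation]
{Uniqueness of multi-solitons along Newtonian orbits for the Schr\"odinger--Newton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-dependent Schr\"odinger--Newton equation
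\[
i\partial_tu+\tfrac12\Delta u+\Big(\int_{\R^3}\frac{|u(t,\xi)|^2}{|x-\xi|}\,d\xi\Big)u=0,\quad x\in\R^3 .
\]
Given a hyperbolic motion of the $N$-body problem and $N$ phases, we prove that exactly one solution converges in $H^1$ to the corresponding sum of solitons. No rate of convergence is assumed. For parabolic two-body motions, and for a class of motions with parabolic clusters, we prove existence with arbitrary masses and uniqueness. For two bodies the uniqueness class is $o(t^{-1/3})$, which is optimal. The proofs combine local Pohozaev identities with an almost conserved $L^2$ functional, and need no spectral hypothesis.
\end{abstract}

\maketitle

\section{Introduction and main results}

A matter wave moving in its own gravitational field is described by the system
\[
i\partial_tu+\tfrac12\Delta u+\psi u=0,\qquad -\Delta\psi=4\pi|u|^2\quad\text{in }\R^3 .
\]
It models non-relativistic boson stars, and it occurs in Penrose's discussion of state reduction \cite{Pen}. With $\phi[f]=|x|^{-1}*f$, it becomes the Schr\"odinger--Newton, or gravitational Hartree, equation
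\begin{equation}\label{SN}
i\partial_tu+\tfrac12\Delta u+\phi[|u|^2]u=0 .
\end{equation}
This equation is globally well posed in $H^1(\R^3)$ \cite{GV}, and a solution will always mean a solution in $C(\R;H^1)$. We write $\|\cdot\|$ for the $L^2$ norm and $(f,g)=\Re\int f\bar g$. The mass and the energy
\[
M(u)=\|u\|^2,\qquad E(u)=\tfrac12\|\nabla u\|^2-\tfrac12D(u),\quad\text{where } D(u)=\int\phi[|u|^2]|u|^2,
\]
are conserved. The solitons come from the following result.

\smallskip
\noindent\textbf{Theorem A} (\cite{Lieb,Len,WW}). \emph{For each $\omega>0$ the equation $-\frac12\Delta Q+\omega Q=\phi[Q^2]Q$ has a unique positive radial solution $Q_\omega=\omega Q_1(\sqrt\omega\,\cdot)$ in $H^1$. It decays exponentially with all its derivatives and minimizes $E$ at its own mass. The operators}
\[
L_-=-\tfrac12\Delta+\omega-\phi[Q^2],\qquad L_+=L_--2Q\phi[Q\,\cdot\,]
\]
\emph{satisfy $L_-\ge0$, $\ker L_-=\R Q$, $L_+\ge0$ on $Q^\perp$, and $\ker L_+=\operatorname{span}\{\partial_1Q,\partial_2Q,\partial_3Q\}$.}
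\smallskip

Since $M(Q_\omega)=\sqrt\omega\,M(Q_1)$, there is one soliton of each mass. Distant solitons of masses $m_1,\dots,m_N$ are expected to obey Newton's equations
\begin{equation}\label{NB}
\ddot x_j=-\sum_{k\ne j}m_k\frac{x_j-x_k}{|x_j-x_k|^3},\qquad j=1,\dots,N .
\end{equation}

\noindent\textbf{Definition A.} \emph{Let $x(t)$ solve \eqref{NB} for large $t$. From now on $Q_j$ is the ground state of mass $m_j$, and $\omega_j$ is its frequency. Choose functions $\gamma_j$ with}
\[
\dot\gamma_j=\omega_j+\tfrac12|\dot x_j|^2+\sum_{k\ne j}\frac{m_k}{|x_j-x_k|}.
\]
\emph{Each is determined up to a constant phase. The associated soliton train is}
\[
R(t)=\sum_{j=1}^N\cG_j(t)Q_j,\qquad (\cG_j(t)f)(x)=e^{i\gamma_j(t)+i\dot x_j(t)\cdot(x-x_j(t))}f(x-x_j(t)).
\]

The motion is called \emph{hyperbolic} if the velocities $\dot x_j$ tend to distinct limits. Bodies with a common limiting velocity which separate like $t^{2/3}$ form a \emph{parabolic cluster}. Krieger, Martel and Rapha\"el \cite{KMR} constructed two-soliton solutions of \eqref{SN} along hyperbolic orbits, and along parabolic orbits when the two masses are equal. Wu \cite{Wu} extended the construction to any number of solitons. See Schmid and Wu \cite{SW} for the $L^2$-critical Hartree equation. To our knowledge, no uniqueness theorem is known for these solutions of \eqref{SN}, and existence is known only when the masses within each parabolic cluster are equal.

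The uniqueness of multi-solitons is a basic question in soliton theory; see \cite{MM,MaICM}. Martel \cite{Ma} settled it for the subcritical and critical generalized KdV equations, using a monotonicity formula which Schr\"odinger equations lack. Chen and Jendrej \cite{CJ} classified multi-solitons of Klein--Gordon equations. The theorems of C\^ote and Friederich \cite{CF} and of Cao, Su and Zhang \cite{CSZ} for local Schr\"odinger equations assume a polynomial rate of convergence, as does that of Martel and Merle \cite{MM26} for the critical wave equation. In all these works the limiting velocities are distinct. For \eqref{SN} the interaction is of long range. It bends the trajectories, and the linearized operator has an attractive Coulomb tail.

We prove the following two theorems.

\begin{Thm}\label{T1}
Let $N\ge2$, let $m_1,\dots,m_N>0$, and let $R$ be a soliton train along a hyperbolic motion. Then \eqref{SN} has exactly one solution such that
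\[
\lim_{t\to+\infty}\|u(t)-R(t)\|_{H^1}=0 .
\]
This solution satisfies $\|u(t)-R(t)\|_{H^1}=O(t^{-3})$.
\end{Thm}

Let $\cH(t)$ be the differential of the right side of \eqref{NB} at $x(t)$. Let $|\cH(t)|$ be its operator norm for the norm $|\alpha|_m^2=\sum m_j|\alpha_j|^2$ on $\R^{3N}$.

\begin{Thm}\label{T2}
Let $N\ge2$, let $m_1,\dots,m_N>0$, and let $R$ be a soliton train along a motion with $|x_j-x_k|\ge ct^{2/3}$ for $j\ne k$, where $c>0$. Assume that
\begin{equation}\label{Hyp}
|\cH(t)|\le A(A+1)t^{-2}+O(t^{-2-\delta_0})
\end{equation}
for some $A\in[\frac13,2)$ and $\delta_0>0$. Then \eqref{SN} has exactly one solution such that
\[
\|u(t)-R(t)\|_{H^1}=o(t^{-A})\quad\text{as }t\to+\infty ,
\]
and it satisfies $\|u(t)-R(t)\|_{H^1}=O(t^{-2})$.

If no three bodies have the same limiting velocity, then \eqref{Hyp} holds with $A=\frac13$. In particular this covers every parabolic two-body motion.
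\end{Thm}

\begin{Rem}
The class $o(t^{-1/3})$ cannot be enlarged to $O(t^{-1/3})$. Take a parabolic two-body motion with center of mass at rest. The motion $x(t+\tau)$ and the phases $\gamma_j(t+\tau)-\omega_j\tau$ define a train $R^\tau$ with $\|R^\tau(t)-R(t)\|_{H^1}\asymp t^{-1/3}$ for $\tau\neq0$. Applying Theorem \ref{T2} to each $R^\tau$ gives a continuum of solutions at distance $O(t^{-1/3})$ from $R$.
\end{Rem}

\begin{Rem}
For $N=2$ the two theorems cover all escaping orbits and all mass ratios. Parabolic clusters of three or more bodies are covered only under \eqref{Hyp}. As in \cite{MM,CF,CSZ}, the phases are part of the data. We do not treat solutions which approach $R$ only modulo arbitrary time-dependent phases.
\end{Rem}

The starting point is the method of Luo, Peng and Wang \cite{LPW} for stationary multi-peak solutions. They subtract the local Pohozaev identities of two solutions. The kernel $(x-\xi)/|x-\xi|^3$ is antisymmetric, so the force of each peak on itself cancels. What remains is a finite-dimensional relation, which removes the translation modes from the difference. For \eqref{SN} the local Pohozaev identity is the local balance of momentum. The same cancellation shows that the difference of the centers solves $\ddot\alpha=\cH\alpha$ up to small errors.

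In \cite{LPW} the rest of the difference is controlled by elliptic estimates and the maximum principle. We replace these by two arguments.

First, the localized energy of \cite{MM,KMR} has a flux across the region between the solitons, which is too large for our purpose. We use instead the $L^2$ norm of the remainder, corrected near each soliton by a Bogoliubov transformation \cite{Bog}, in the operator form familiar from \cite{GS}. Real potentials preserve the $L^2$ norm, so the long-range field is harmless. The correction counts bound states by their energy and the continuous spectrum by its $L^2$ norm. Resonances among bound states then cancel by conservation of energy. The other cubic terms are handled by Kato smoothing \cite{Kato} and the threshold estimates of Fournais and Skibsted \cite{FS}.

Second, this functional needs some initial decay. We obtain it from the convergence of the phases. Together with a dilation Pohozaev identity, that convergence forces an excited soliton to carry excess mass on average, and conservation of mass leaves no room for it.

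Section 2 contains the basic estimates for the difference of two solutions. Existence is proved in Section 3. Section 4 derives decay from mere convergence, and Section 5 completes the proofs. The analysis of the linearized operator and two computations are placed in the Appendix. We write $H^{s,a}=\{f:\jy^af\in H^s\}$ with $\jy=(1+|y|^2)^{1/2}$. Implicit constants do not depend on time, and time is always large.

\section{The basic estimates}

We treat both theorems together. Put $\kappa=1$ and $A=0$ for Theorem \ref{T1}, and $\kappa=\frac23$ for Theorem \ref{T2}. Let $r=r(t)=t^\kappa$. In both cases \eqref{Hyp} holds, we may take $\delta_0\le\frac13$, the velocities are bounded, and
\[
t^2\le r^3\le t^3,\qquad t^{-A}\le r/t .
\]
Fix $c_0>0$ such that $\rho=c_0r$ satisfies $|x_j-x_k|\ge10\rho$ for $j\neq k$. Let $\chi=\chi_0(y/\rho(t))$, where $0\le\chi_0\le1$ is smooth, equals $1$ for $|y|\le1$ and vanishes for $|y|\ge2$.

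Put $Z=\partial_\omega Q_\omega$ and $\cL\eta=L_+\Re\eta+iL_-\Im\eta$, with an index $j$ when $\omega=\omega_j$. Then
\[
L_+Z=-Q,\qquad L_-(yQ)=-\nabla Q,\qquad (Q,Z)>0,\qquad \ker\cL=\operatorname{span}_\R\{\nabla Q,iQ\}.
\]
By Theorem A and Weinstein's argument \cite{We},
\begin{equation}\label{coer}
(\cL\eta,\eta)\ge c\|\eta\|_{H^1}^2-C\big((\eta,Q)^2+|(\eta,yQ)|^2+(\eta,iZ)^2\big).
\end{equation}
A direct computation gives
\begin{equation}\label{frame}
\cG_j^{-1}(i\partial_t+\tfrac12\Delta)\cG_j=i\partial_t+\tfrac12\Delta-\omega_j-\Lambda_j,\qquad
\Lambda_j(y)=\sum_{k\ne j}\frac{m_k}{|x_j-x_k|}+\ddot x_j\cdot y .
\end{equation}
By \eqref{NB}, $\Lambda_j$ is the first-order Taylor polynomial of $\sum_{k\ne j}m_k|y+x_j-x_k|^{-1}$. By Newton's theorem, $\phi[Q_k^2]-m_k/|y|$ decays exponentially. Hence, for $|y|\le3\rho$, $|\alpha|\le1$ and $k\neq j$,
\begin{equation}\label{multi}
\begin{split}
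\sum_{l\ne j}\phi[Q_l^2](y+x_j-x_l-\alpha_l)-\Lambda_j(y)&=O(r^{-3}\jy^2+r^{-2}|\alpha|),\\
\phi[Q_kf](y+x_j-x_k)-\frac{\int Q_kf}{|x_j-x_k|}&=O(r^{-2}\jy\|f\|).
\end{split}
\end{equation}
The gradients of the left sides are $O(r^{-3}\jy)$ and $O(r^{-2}\|f\|)$. The Hardy and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{hardy}
\begin{gathered}
\|\phi[f_1f_2]\|_{L^\infty}\lesssim\|f_1\|\|f_2\|_{H^1},\qquad
\|\phi[f_1]f_2\|\lesssim\|f_1\|_{L^1}\|f_2\|_{H^1},\\
\|\phi[f_1f_2]f_3\|_{H^1}\lesssim\|f_1\|\|f_2\|_{H^1}\|f_3\|_{H^1}.
\end{gathered}
\end{equation}

We compare a solution $u$ with a reference function $U=R+w\in C(H^1)\cap C^1(H^{-1})$ such that
\begin{equation}\label{ref}
\|w\|_{H^1}\lesssim r^{-3},\qquad \|\cE\|_{H^1}\lesssim\sigma r^{-3}t^{-2},\quad\text{where }\cE=i\partial_tU+\tfrac12\Delta U+\phi[|U|^2]U .
\end{equation}
Here $\sigma=1$ in the proof of existence and $\sigma=0$ in the proof of uniqueness.

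Suppose that $\|u-U\|_{H^1}$ is small on a time interval. For $\alpha_j\in\R^3$ and $\theta_j\in\R$ set $\cT_jf=\cG_j(e^{i\theta_j}f(\cdot-\alpha_j))$, and write
\[
u=S+\ve,\qquad S=\sum_j\cT_jQ_j+w,\qquad \ve_j=\cT_j^{-1}\ve,\qquad\eta_j=\chi\ve_j .
\]
We have $(\partial_aQ_j,y_bQ_j)=-\frac12m_j\delta_{ab}$ and $(Q_j,Z_j)\ne0$. So the implicit function theorem gives small $C^1$ parameters $\alpha_j(t),\theta_j(t)$ such that
\begin{equation}\label{orth}
(\eta_j,yQ_j)=0,\qquad(\eta_j,iZ_j)=0 .
\end{equation}
We use the following notation throughout:
\[
\begin{gathered}
Y=\sum_j(|\alpha_j|+|\theta_j|),\qquad e=\|\ve\|_{H^1}^2,\qquad s=r^{-3}Y+\|\cE\|_{H^1},\\
n_j=\big(2(\eta_j,Q_j),\,-2(\eta_j,i\nabla Q_j)\big)\in\R\times\R^3,\qquad n=\sum_j|n_j| .
\end{gathered}
\]
Then $Y+\|\ve\|_{H^1}\asymp\|u-U\|_{H^1}$. The quadratic part of the nonlinearity at $Q$ is
\[
G(\eta)=Q\phi[|\eta|^2]+2\phi[Q\Re\eta]\eta .
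\]
Since $\|Q/|\cdot-z|\,\|\lesssim\langle z\rangle^{-1}$, also with $\jy Q$ in place of $Q$, we have
\begin{equation}\label{G}
\|\jy G(\eta)\|\lesssim\|\eta\|^2,\qquad
\|G(\eta)-G(\eta')\|\lesssim(\|\eta\|+\|\eta'\|)\|\jy^{-1}(\eta-\eta')\| .
\end{equation}

\begin{Prop}\label{Peq}
There are real functions $c_j(t)=O(r^{-2}Y+r^{-1}n)$ such that, with $k_j=(\dot\theta_j-c_j)Q_j+i\dot\alpha_j\cdot\nabla Q_j$,
\begin{gather}
i\partial_t\ve+\tfrac12\Delta\ve+\phi[|u|^2]\ve=\sum_j\cT_j\big(k_j-Q_j\phi[2Q_j\Re\ve_j+|\ve_j|^2]\big)+O_{H^1}(r^{-2}\|\ve\|+s),\label{eqe}\\
i\partial_t\eta_j=\cL_j\eta_j-G_j(\eta_j)+k_j+F_j,\label{eqeta}\\
\big(2(Q_j,Z_j)(\dot\theta_j-c_j),\,m_j\dot\alpha_j\big)=n_j+O(\|\ve\|^2+r^{-2}\|\ve\|+s).\label{mod}
\end{gather}
Moreover,
\begin{gather}
\|F_j\|_{H^{-1,-3/4}}\lesssim(r^{-7/4}+n+\|\ve\|^2)\|\ve\|+s,\qquad
\|F_j\|\lesssim(r^{-1}+n+\|\ve\|^2)\|\ve\|_{H^1}+s,\label{F}\\
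\Big|\frac d{dt}\|\nabla\ve\|\Big|\lesssim\|\ve\|+s .\label{H1}
\end{gather}
\end{Prop}

\begin{proof}
By \eqref{frame} and the equation of $Q_j$,
\[
i\partial_tS+\tfrac12\Delta S+\phi[|S|^2]S-\cE=-\sum_j\cT_j(\dot\theta_jQ_j+i\dot\alpha_j\cdot\nabla Q_j)+\Xi(\alpha,\theta)-\Xi(0,0),
\]
where
\[
\Xi(\alpha,\theta)=\phi[|S|^2]S-\sum_j\big(\phi[|\cT_jQ_j|^2]+\Lambda_j(\cdot-x_j)\big)\cT_jQ_j .
\]
Expand the cubic term. Consider the terms which contain $w$, or a pointwise product of two different solitons. By \eqref{hardy}, their derivatives in $(\alpha,\theta)$ are $O_{H^1}(r^{-3})$. The remaining terms are the products of $\cT_jQ_j$ with the first potential in \eqref{multi}. For $\alpha=0$ this potential is $O(r^{-3}\jy^2)$. Its increment in $\alpha$ is a constant $O(r^{-2}Y)$ plus $O(r^{-3}Y\jy)$. The region $|y|\ge3\rho$ contributes $O(e^{-cr}Y)$. Thus
\[
\Xi(\alpha,\theta)-\Xi(0,0)=\sum_jc_j'\,\cT_jQ_j+O_{H^1}(r^{-3}Y),\qquad c'_j=O(r^{-2}Y).
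\]

Next,
\[
\phi[|u|^2]u-\phi[|S|^2]S=\phi[|u|^2]\ve+\phi[2\Re(\bar S\ve)+|\ve|^2]S .
\]
In the last term, the parts containing $w$ are $O_{H^1}(r^{-3}\|\ve\|)$. By \eqref{multi}, for $k\ne j$ the field of $Q_k\Re\ve_k$ acts on $\cT_jQ_j$ as a real constant $O(n/r)$, up to $O_{H^1}(r^{-2}\|\ve\|)$. Collecting the constants into $c_j$ proves \eqref{eqe}.

Apply $\chi\cT_j^{-1}$ to \eqref{eqe}. This gives \eqref{eqeta} with
\[
\begin{split}
F_j={}&\nabla\chi\cdot\nabla\ve_j+(\tfrac12\Delta\chi+i\partial_t\chi)\ve_j+\chi(\dot\theta_j+i\dot\alpha_j\cdot\nabla)\ve_j-(W_j+\phi[|\ve_j|^2])\eta_j\\
&-Q_j\phi[(1-\chi^2)|\ve_j|^2]+O_{L^2}\Big(r^{-2}\|\ve\|+s+e^{-cr}\sum_l\|k_l\|\Big).
\end{split}
\]
Here $W_j$ is the rest of $\phi[|u|^2]-\Lambda_j$. By \eqref{multi} and \eqref{hardy}, $|W_j|\lesssim r^{-2}\jy+r^{-1}\|\ve\|$ on the support of $\chi$. Also $\|Q_j\phi[(1-\chi^2)|\ve_j|^2]\|\lesssim r^{-1}\|\ve\|^2$.

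Differentiate \eqref{orth}, and use \eqref{eqeta}, $L_-(yQ)=-\nabla Q$ and $L_+Z=-Q$. We obtain an almost diagonal linear system for $\dot\theta_j-c_j$ and $\dot\alpha_j$, whose solution is \eqref{mod}. In particular
\[
|\dot\theta_j|+|\dot\alpha_j|\lesssim n+\|\ve\|^2+r^{-2},\qquad\|k_j\|_{H^1}\lesssim\|\ve\|+s .
\]
Now \eqref{F} follows from the formula for $F_j$. Indeed, the derivatives of $\chi$ are $O(r^{-1})$ and are supported where $|y|\asymp r$. By \eqref{hardy}, $\phi[|\ve_j|^2]\eta_j$ is $O(\|\ve\|^3)$ in $H^{-1}$ and $O(\|\ve\|^2\|\ve\|_{H^1})$ in $L^2$.

Finally, the right side of \eqref{eqe} is $O_{H^1}(\|\ve\|+s)$, and $\|\nabla\phi[|u|^2]\|_{L^\infty}\lesssim\|\nabla u\|^2$. Differentiating \eqref{eqe} in $x$ gives \eqref{H1}.
\end{proof}

We turn to the local Pohozaev identity. For a function $f$, put $v=\cG_j^{-1}f$ and $J=\Im(\bar v\nabla v)$. Define the local mass and momentum of $f$, and their flux, by
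\[
\begin{split}
I_j(f)&=\Big(\int\chi|v|^2,\ \int\chi J\Big),\\
\Phi_j(f)&=\Big(\int\nabla\chi\cdot J+|v|^2\partial_t\chi,\ \int\Re\big((\nabla\chi\cdot\nabla\bar v)\nabla v\big)-\tfrac14|v|^2\nabla\Delta\chi+J\partial_t\chi\Big).
\end{split}
\]
Note that $|\Phi_j(f)|\lesssim r^{-1}\|f\|_{H^1}^2$. Suppose that $i\partial_tv+\frac12\Delta v+Vv=F$ with $V$ real. Then
\begin{equation}\label{poho}
\frac d{dt}I_j(f)=\Big(0,\int\chi|v|^2\nabla V\Big)+\Phi_j(f)+O(\|F\|_{H^1}\|v\|).
\end{equation}

\begin{Prop}\label{Ppoho}
We have
\begin{align}
I_j(u)-I_j(U)-I_j(\ve)&=n_j+O\big(r^{-3}(Y+\|\ve\|)\big),\label{Pa}\\
\frac d{dt}I_j(\ve)&=\Phi_j(\ve)+O(\|\ve\|^2+s\|\ve\|),\label{Pb}\\
\frac d{dt}\big(I_j(u)-I_j(U)\big)&=\big(0,m_j(\cH\alpha)_j\big)+\Phi_j(\ve)+O(\mathcal R),\label{Pc}
\end{align}
where $\mathcal R=r^{-4}(Y+\|\ve\|_{H^1})+r^{-2}\|\ve\|+r^{-1}\|\ve\|^2+\|\cE\|_{H^1}$.
\end{Prop}

\begin{proof}
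Expanding the quadratic form $I_j$ gives \eqref{Pa}. Formula \eqref{Pb} follows from \eqref{poho} and \eqref{eqe}.

For \eqref{Pc}, subtract the identities \eqref{poho} for $u$ and $U$. The solitons are exponentially small on the support of $\nabla\chi$, so
\[
\Phi_j(u)-\Phi_j(U)=\Phi_j(\ve)+O(r^{-4}\|\ve\|_{H^1}+e^{-cr}Y).
\]
Work in the variable $y=x-x_j$. By antisymmetry, the force term for a density $\varrho$ equals $\mathcal B(\varrho,\varrho)-\ddot x_j\int\chi\varrho$, where
\[
\mathcal B(\varrho,\varrho')=-\frac12\iint\big(\chi(y)-\chi(z)\big)\frac{y-z}{|y-z|^3}\,\varrho(y)\varrho'(z)\,dy\,dz .
\]
The terms with $\ddot x_j$ differ by $O(r^{-2}(\|\ve\|+r^{-3}Y))$.

Let $\varrho_\alpha=\sum_k|\cT_kQ_k|^2$, and write $|u|^2=\varrho_\alpha+\varrho'$ and $|U|^2=\varrho_0+\varrho''$. Then
\[
\|\varrho''\|_{L^1}\lesssim r^{-3},\qquad\|\varrho'-\varrho''\|_{L^1}\lesssim\|\ve\|+r^{-3}Y,\qquad
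\big\|\phi[|\varrho'|+|\varrho''|]\big\|_{L^\infty}\lesssim\|\ve\|+r^{-3}.
\]
The kernel of $\mathcal B$ is $O(r^{-1}|y-z|^{-1})$ everywhere. It is $O(r^{-2})$ when $y$ is within $\rho/2$ of one of the centers. Therefore $|\mathcal B(\varrho_\alpha,f)|+|\partial_\alpha\mathcal B(\varrho_\alpha,f)|\lesssim r^{-2}\|f\|_{L^1}$, and the terms containing $\varrho'$ or $\varrho''$ differ by $O(\mathcal R)$.

By Newton's theorem, $\mathcal B(\varrho_\alpha,\varrho_\alpha)$ is the force on the $j$th body in the configuration $x+\alpha$, up to an error which is $O(e^{-cr})$ together with its $\alpha$-derivative. Hence
\[
\mathcal B(\varrho_\alpha,\varrho_\alpha)-\mathcal B(\varrho_0,\varrho_0)=m_j(\cH\alpha)_j+O(r^{-4}Y).\qedhere
\]
\end{proof}

The next proposition concerns a single soliton. It is proved in Appendix A.

\begin{Prop}\label{Plin}
There are real-linear operators $K$ and $\eta\mapsto\eta^\flat$, and a seminorm $\ell(\eta)\lesssim\|\eta\|$, with the following properties. We write $q(\eta,\zeta)=(\eta,\zeta)+(K\eta,\zeta)$.
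\begin{enumerate}
\item[(i)] $K$ is symmetric and bounded from $L^2$ to $H^{1,3/4}$. The map $\flat$ is bounded from $L^2$ to $H^2$ and from $H^{-1,-1}$ to $H^{0,-1}$. It commutes with $i\cL$ and vanishes on $\ker\cL$.
\item[(ii)] $q(\eta,i\cL\eta)=0$ for $\eta\in H^1$, and $q(\eta,\zeta)=0$ for $\zeta\in\ker\cL$.
\item[(iii)] If $(\eta,yQ)=0$ and $(\eta,iZ)=0$, then $q(\eta,\eta)\gtrsim\|\eta\|^2$ and
\[
\big|q(\eta,iG(\eta))-\omega^{-1}(\cL\eta^\flat,iG(\eta^\flat))\big|\lesssim\big(\ell(\eta)+|(\eta,Q)|+|(\eta,i\nabla Q)|\big)\|\eta\|^2 .
\]
\item[(iv)] Let $i\partial_t\eta=\cL\eta+k+F'+F''$ on an interval $J\ni t_0$, with $ik(t)\in\ker\cL$. Then, uniformly in $J$,
\[
\|\ell(\eta)\|_{L^2(J)}\lesssim\|\eta(t_0)\|+\|\jy F'\|_{L^2(J;L^2)}+\|F''\|_{L^1(J;L^2)} .
\]
\end{enumerate}
\end{Prop}

Define
\[
\cK=\|\ve\|^2+\sum_j\Big((K_j\eta_j,\eta_j)-\frac2{\omega_j}\int\phi[Q_j\Re\eta_j^\flat]\,|\eta_j^\flat|^2\Big),\qquad
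g=\sum_j\ell_j(\eta_j)+n+\|\ve\|^2+r^{-7/4}.
\]

\begin{Prop}\label{PK}
We have $\cK\asymp\|\ve\|^2$ and $|\dot\cK|\lesssim g\|\ve\|^2+s\|\ve\|$.
\end{Prop}

\begin{proof}
The first claim follows from (iii), because
\[
\cK=\Big(\|\ve\|^2-\sum_j\|\eta_j\|^2\Big)+\sum_jq_j(\eta_j,\eta_j)+O(\|\ve\|^3)
\]
and the bracket is nonnegative.

The Laplacian and real potentials do not change the $L^2$ norm. So \eqref{eqe} gives
\[
\frac d{dt}\|\ve\|^2=2\sum_j\big(\eta_j,-i(\cL_j\eta_j-G_j(\eta_j)+k_j)\big)+O(r^{-2}\|\ve\|^2+r^{-1}\|\ve\|^3+s\|\ve\|).
\]
Add the derivative of $(K_j\eta_j,\eta_j)$, computed from \eqref{eqeta}. By (i), (ii) and \eqref{F}, the quadratic part of $\cK$ has derivative
\[
2\sum_jq_j(\eta_j,iG_j(\eta_j))+O(g\|\ve\|^2+s\|\ve\|).
\]
The differential of $2\int\phi[Q\Re\eta]|\eta|^2$ is $2(G(\eta),\cdot)$, and by (i)
\[
\partial_t\eta_j^\flat=-i\cL_j\eta_j^\flat+(iG_j(\eta_j)-iF_j)^\flat .
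\]
By (i), \eqref{G} and \eqref{F}, the cubic part of $\cK$ therefore has derivative
\[
-2\sum_j\omega_j^{-1}(\cL_j\eta_j^\flat,iG_j(\eta_j^\flat))+O(g\|\ve\|^2+s\|\ve\|).
\]
Now apply (iii).
\end{proof}

\section{Proof of the existence}

The following comparison result is used for both existence and uniqueness.

\begin{Prop}\label{Pcomp}
Let $u$ be decomposed as above on $[T,T')$. Assume either that $T'<\infty$ and $u(T')=U(T')$, or that $T'=\infty$ and $\|u-U\|_{H^1}=o(t^{-A})$. Assume also that, on $[T,T')$,
\begin{equation}\label{gron}
t^AY(t)\le1,\qquad\|\ve(t)\|\le C_1\int_t^{T'}(\tau/t)^{1/4}s(\tau)\,d\tau .
\end{equation}
Then $\|u(t)-U(t)\|_{H^1}\le C_2\sigma r^{-3}$ for $\max(T,T_1)\le t<T'$. The constants $C_2$ and $T_1$ depend only on $C_1$, the motion, and the constants in \eqref{ref}.
\end{Prop}

\begin{proof}
Let $Y^*(t)=\sup_{t\le\tau<T'}\tau^AY(\tau)$ and $z=t^{-A}Y^*+\sigma t^{-2}$. Since $3\kappa+A\ge\frac73$, \eqref{gron} and then \eqref{H1} give
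\begin{equation}\label{ez}
\|\ve\|\lesssim tr^{-3}z\lesssim r^{-2},\qquad\|\ve\|_{H^1}\lesssim t^2r^{-3}z .
\end{equation}
Define $\nu_j\in\R$ and $\beta_j\in\R^3$ by
\[
\big(2(Q_j,Z_j)\nu_j,\,m_j\beta_j\big)=I_j(u)-I_j(U)-I_j(\ve).
\]
The flux $\Phi_j(\ve)$ cancels between \eqref{Pb} and \eqref{Pc}. Insert \eqref{ez} into \eqref{mod} and Proposition \ref{Ppoho}. Each of $r^{-2}$, $tr^{-4}$, $t^2r^{-5}$ and $t^3r^{-7}$ is at most $t^{-4/3}$, so we find
\[
|\dot\alpha-\beta|+|\dot\theta-\nu|+t|\dot\beta-\cH\alpha|+t|\dot\nu|\lesssim t^{-4/3-A}Y^*+\sigma r^{-3}t^{-1}.
\]
Put $\mathcal V=(A+1)|\alpha|_m+t|\beta|_m+|\theta|+t|\nu|$. By \eqref{Hyp}, almost everywhere,
\[
\begin{split}
\dot{\mathcal V}&\ge-A|\beta|_m-A(A+1)t^{-1}|\alpha|_m-Ct^{-1-\delta_0-A}Y^*-C\sigma r^{-3}t^{-1}\\
&\ge-At^{-1}\mathcal V-Ct^{-1-\delta_0-A}Y^*-C\sigma r^{-3}t^{-1}.
\end{split}
\]
Also $t^A\mathcal V\to0$ as $t\to T'$. This is clear for finite $T'$, and otherwise it follows from $\mathcal V\lesssim z$ and $A<2$. Integrating $(t^A\mathcal V)'$ from $t$ to $T'$ gives
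\[
t^A\mathcal V(t)\lesssim t^{-\delta_0}Y^*(t)+\sigma t^Ar^{-3}.
\]
The right side is nonincreasing, so it also bounds $Y^*(t)$. For large $t$ we conclude that $Y^*\lesssim\sigma t^Ar^{-3}$. Then $z\lesssim\sigma t^{-2}$, and \eqref{ez} finishes the proof.
\end{proof}

\begin{Prop}\label{Pex}
Equation \eqref{SN} has a solution with $\|u(t)-R(t)\|_{H^1}=O(r^{-3})$.
\end{Prop}

\begin{proof}
Lemma \ref{Lapp} provides $U$ satisfying \eqref{ref} with $\sigma=1$. Let $u_l$ be the solution with $u_l(l)=U(l)$. Consider an interval $[T,l]$ on which
\[
\|u_l-U\|_{H^1}\le r^{-3}\log t .
\]
On it $g\lesssim\|\ve\|+r^{-7/4}\lesssim t^{-7/6}$. So Proposition \ref{PK} and Gronwall's lemma give \eqref{gron}, with $C_1$ independent of $T$ and $l$. Proposition \ref{Pcomp} improves the assumed bound to $C_2r^{-3}$. By continuity, the improved bound holds on $[T_0,l]$ with $T_0$ independent of $l$.

Along a subsequence, $u_l(t)$ converges weakly in $H^1$ and strongly in $L^2_{\rm loc}$, locally uniformly in $t\ge T_0$. The Coulomb kernel vanishes at infinity, so the potentials converge locally. The limit is an $L^\infty H^1$ solution of \eqref{SN}. It is continuous in $H^1$ by \eqref{hardy} and Duhamel's formula, and it inherits the bound.
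\end{proof}

\section{More precise estimates}

In this section $U$ is the solution of Proposition \ref{Pex}, so $\sigma=0$. Let $u$ be any solution with $\|u-R\|_{H^1}=o(r/t)$. Then $Y=o(r/t)$ and $e\to0$. We work on $[T/2,4T]$, where $r\asymp r(T)$, and let $T\to\infty$.

\begin{Lem}
If $J\subset[T/2,4T]$ is an interval with $|J|\asymp r$, then on $J$
\begin{equation}\label{n}
n\lesssim\|\ve\|\|\ve\|_{H^1}+\frac1r\Big(\sup_JY+\int_Je\,dt\Big)+r^{-2}.
\end{equation}
\end{Lem}

\begin{proof}
Let $d_j=I_j(u)-I_j(U)$. By \eqref{Pa} and \eqref{Pc},
\[
d_j=n_j+O(\|\ve\|\|\ve\|_{H^1}+r^{-3}),\qquad|\dot d_j|\lesssim e/r+r^{-3}.
\]
By \eqref{mod}, $d_j=(2(Q_j,Z_j)\dot\theta_j,m_j\dot\alpha_j)+O(e+r^{-2})$. The last formula bounds the mean of $d_j$ on $J$, and the bound on $\dot d_j$ controls its oscillation.
\end{proof}

\begin{Prop}\label{Pint}
We have $\displaystyle\int_T^{2T}e\,dt=o(r/T)$.
\end{Prop}

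\begin{proof}
Fix a small $\delta>0$. Choose $\zeta_0\in C_c^\infty(\{|y|<\delta\})$, equal to $1$ near $0$, with $0\le\zeta_0\le1$ and $|y||\nabla\zeta_0|\le\delta$. Put $\zeta=\zeta_0(y/\rho(T/2))$ and $X=y\zeta^2$.

A \emph{weight} is a function $0\le\vartheta\in C^1_c(T/2,4T)$ with $\vartheta+T|\dot\vartheta|\lesssim1$. Write $f\approx0$ if, for every weight,
\[
\Big|\int\vartheta f\,dt\Big|\le(C\delta+o(1))\int_{T/2}^{4T}e\,dt+o(r/T),
\]
where $C$ does not depend on $\delta$. This holds if $|f|\le C\delta e$. It also holds if $f$ is bounded, with a constant that may depend on $\delta$, by
\begin{equation}\label{negl}
o(e)+r^{-3}+r^{-2}Y+r^{-2}\|\ve\|+r^{-1}n+n^2 .
\end{equation}
For the last two terms this follows from \eqref{n}. Integrating by parts and using $T^{-1}\|\ve\|\le r^{-1/2}e+r^{1/2}T^{-2}$, we also see that
\begin{equation}\label{der}
\dot f\approx0\quad\text{if}\quad|f|\le C\delta re+C_\delta(Y+\|\ve\|+r^{-3}).
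\end{equation}

Let $u_j=\cG_j^{-1}u$, $S_j=e^{i\theta_j}Q_j(\cdot-\alpha_j)$, $v_j=\zeta u_j$ and $\xi_j=v_j-S_j$. Define
\[
a_j=M(v_j)-m_j,\qquad p_j=\Im\int\bar v_j\nabla v_j,\qquad b_j=\|\nabla v_j\|^2-\|\nabla Q_j\|^2,\qquad D_j=D(v_j)-D(Q_j).
\]
Up to exponentially small terms, $|u|^2=\sum_k\varrho_k+\varrho_*$, where
\[
\varrho_k=|\cT_kQ_k|^2+2\Re\big(\overline{\cT_kQ_k}\,(\ve+w)\big),\qquad\varrho_*=|\ve+w|^2 .
\]

\emph{Step 1: $p_j\approx0$.} The continuity equation gives $\frac d{dt}\int X|u_j|^2-p_j\approx0$. The quantity $\int X|u_j|^2$ satisfies the bound in \eqref{der}.

\emph{Step 2: $b_j-\frac12D_j\approx0$.} The dilation Pohozaev identity reads
\[
\begin{split}
\frac d{dt}\int X\cdot\Im(\bar u_j\nabla u_j)={}&\sum_{a,b}\int\partial_aX_b\Re(\partial_a\bar u_j\,\partial_bu_j)-\frac14\int|u_j|^2\Delta\operatorname{div}X\\
&+\int X\cdot\big(\nabla\phi[|u_j|^2]-\ddot x_j\big)|u_j|^2 .
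\end{split}
\]
The left side is $\approx0$ by \eqref{der}. The first two terms on the right equal $\|\nabla v_j\|^2$, up to $C\delta e$ and terms in \eqref{negl}.

In the last term, by \eqref{multi}, the fields of the $\varrho_k$ with $k\ne j$ together with $-\ddot x_j$ contribute $O(r^{-3}+r^{-2}\|\ve\|+e/r)$. By antisymmetry, the rest is the integral of $(\varrho_j+\varrho_*)\otimes(\varrho_j+\varrho_*)$ against the kernel
\[
-\frac{(X(y)-X(z))\cdot(y-z)}{2|y-z|^3}.
\]
This kernel is $O(|y-z|^{-1})$, and it equals $-\frac12|y-z|^{-1}$ when $\zeta(y)=\zeta(z)=1$. So the rest is $-\frac12D(v_j)+O_\delta(e/r+e^2+r^{-3})$. Since $\|\nabla Q_j\|^2=\frac12D(Q_j)$, the claim follows.

\emph{Step 3: $D_j\approx0$.} Use \eqref{frame}, \eqref{multi} and \eqref{mod}. Up to terms in \eqref{negl},
\[
\frac d{dt}\Im\int\bar S_jv_j=\int\phi[|v_j|^2-|S_j|^2]\Re(\bar S_jv_j)-m_j\dot\theta_j .
\]
Here we used that $(\xi_j,S_j)$ and $(\xi_j,i\nabla S_j)$, which multiply $\dot\theta_j$ and $\dot\alpha_j$, are $O(n+r^{-3})$. Now $2\Re(\bar S_jv_j)=|v_j|^2+|S_j|^2-|\xi_j|^2$. So the integral on the right is $\frac12D_j+O(\|\xi_j\|_{H^1}^3)$. Apply \eqref{der} to $\Im\int\bar S_jv_j+m_j\theta_j$.

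\emph{Step 4: the conservation laws.} Steps 2 and 3 give $E(v_j)-E(Q_j)\approx0$. By \eqref{coer} and \eqref{orth},
\[
E(v_j)-E(Q_j)+\omega_ja_j\ge c\|\xi_j\|^2_{H^1}-C(n+r^{-3})^2 .
\]
Let $\zeta_*=1-\sum_j\zeta^2(\cdot-x_j)\ge0$. Since $M(u)=\sum m_j$, we have $\sum_ja_j+\int\zeta_*|u|^2=0$. Divide the inequality by $\omega_j$ and sum over $j$. This gives
\begin{equation}\label{inner}
\sum_j\|\xi_j\|^2_{H^1}+\int\zeta_*|u|^2\approx0 .
\end{equation}
Each $a_j$ is bounded below by a quantity $\approx0$, and $\sum a_j\le0$. Hence also $a_j\approx0$.

Since $E(u)=\lim E(R(t))$, and the energy of \eqref{NB} is conserved,
\[
E(u)=\sum_j\big(E(Q_j)+\tfrac12m_j|\dot x_j|^2\big)-\sum_{j<k}\frac{m_jm_k}{|x_j-x_k|}.
\]
On the other hand, split $E(u)$ by the cutoffs and use \eqref{multi}. Up to terms in \eqref{negl},
\[
E(u)=\sum_j\big(E(v_j)+\dot x_j\cdot p_j+\tfrac12|\dot x_j|^2M(v_j)\big)-\sum_{j<k}\frac{m_jm_k}{|x_j-x_k|}+\frac12\int\zeta_*|\nabla u|^2 .
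\]
As $\ddot x_j=O(1/t)$, the product of a weight with $|\dot x_j|^2$, or with a component of $\dot x_j$, is a difference of weights. Comparing the two formulas gives $\int\zeta_*|\nabla u|^2\approx0$. With \eqref{inner}, we conclude that $e\approx0$.

\emph{Step 5: iteration.} Let $e_l=\int_{2^l}^{2^{l+1}}e\,dt$. Take a weight equal to $1$ on $[T,2T]$, and fix $\delta$ small. For $l>l_0$ we obtain
\[
e_l\le\tfrac1{20}(e_{l-1}+e_{l+1})+o(2^{(\kappa-1)l}).
\]
Since $e_l\lesssim2^l$, the number $\tilde e_l=\sup_{l'\ge l_0}4^{-|l-l'|}e_{l'}$ is finite. It satisfies $\tilde e_l\le\frac25\tilde e_l+C4^{-l}+o(2^{(\kappa-1)l})$. Thus $e_l=o(2^{(\kappa-1)l})$.
\end{proof}

\begin{Prop}\label{Pg}
We have $\|\ve(t)\|\lesssim r^{-1/2}$ and $\displaystyle\int_T^{2T}g\,dt=o(1)$.
\end{Prop}

\begin{proof}
Here $r=r(T)$. Divide $[T,2T]$ into $O(T/r)$ intervals $J$ of length $\asymp r$, and put $e_J=\int_Je\,dt$. By Proposition \ref{Pint}, $\sum_Je_J=o(r/T)$. So \eqref{n} gives
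\begin{equation}\label{n2}
\int_T^{2T}(n+\|\ve\|^2+r^{-7/4})\,dt=o(1),\qquad n\lesssim\|\ve\|\|\ve\|_{H^1}+r^{-1}.
\end{equation}
Choose $t_0\in J$ with $e(t_0)\lesssim e_J/r$. Let $J'\subset J$ be the largest interval containing $t_0$ on which $\|\ve\|^2\le1/r$. On $J'$, by \eqref{G}, \eqref{F} and \eqref{n2},
\[
\|\jy G_j(\eta_j)\|\lesssim r^{-1/2}e^{1/2},\qquad\|F_j\|\lesssim r^{-1}e^{1/2}+r^{-1/2}e+r^{-3}.
\]
Proposition \ref{Plin}(iv) gives $\|\ell_j(\eta_j)\|_{L^2(J')}\lesssim r^{-1/2}e_J^{1/2}+r^{-2}$. Therefore
\begin{equation}\label{ell}
\int_{J'}\ell_j(\eta_j)\,dt\lesssim e_J^{1/2}+r^{-3/2}.
\end{equation}
In particular $\int_{J'}g=o(1)$. By Proposition \ref{PK}, on $J'$ we have
\[
\|\ve\|\lesssim\|\ve(t_0)\|+r^{-2}=o(r^{-1/2}).
\]
By continuity $J'=J$, which proves the first claim. Summing \eqref{ell} over $J$, we get
\[
\int_T^{2T}\ell_j(\eta_j)\,dt\lesssim\Big(\frac Tr\sum_Je_J\Big)^{1/2}+Tr^{-5/2}=o(1).
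\]
Together with \eqref{n2}, this proves the second claim.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Proposition \ref{Pex} gives a solution $U$ with $\|U-R\|_{H^1}=O(r^{-3})=o(t^{-A})$. Let $u$ be any solution with $\|u-R\|_{H^1}=o(t^{-A})$. Since $t^{-A}\le r/t$, Section 4 applies.

By Proposition \ref{Pg}, for any fixed $C$ we have $\exp(C\int_t^{t'}g)\le2(t'/t)^{1/4}$ when $t'\ge t$ and $t$ is large. Hence Proposition \ref{PK} yields
\[
\|\ve(t)\|\lesssim(t'/t)^{1/4}\|\ve(t')\|+\int_t^{t'}(\tau/t)^{1/4}s(\tau)\,d\tau .
\]
Proposition \ref{Pg} also gives $\|\ve(t')\|\lesssim t'^{-1/3}$, so the first term vanishes as $t'\to\infty$. Thus \eqref{gron} holds with $T'=\infty$. Proposition \ref{Pcomp} with $\sigma=0$ shows that $u(t)=U(t)$ for large $t$, and hence for all $t$.

The last assertion of Theorem \ref{T2} is Lemma \ref{Lpair}. \qed

\appendix
\section{The linearized operator}

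We prove Proposition \ref{Plin}. Let $\cC^m$ be the class of operators which are bounded from $H^{s,-a}$ to $H^{s-m,a}$ for all $s$ and $a$. Thus $L_+-L_-\in\cC^{-2}$.

The form $(i\eta,\zeta)$ is nondegenerate on $\mathcal N=\operatorname{span}_\R\{\nabla Q,Z,iQ,iyQ\}$. The complement of $\mathcal N$ for this form is
\[
\mathcal X=\{\eta:\ \Re\eta\perp Q,\,yQ,\quad\Im\eta\perp Z,\,\nabla Q\}.
\]
Let $\Pi$ be the projection onto $\mathcal X$ along $\mathcal N$. By \eqref{coer}, for large $C$ the operators
\[
\tilde L_-=L_-+C\,Z\otimes Z,\qquad\tilde L_+=L_++C\Big(Q\otimes Q+\sum_ay_aQ\otimes y_aQ\Big)
\]
are strictly positive. Define $\tilde\cL$ from them in the same way as $\cL$. Then $\tilde\cL=\cL$ on $\mathcal X$. Both $i\cL$ and $i\tilde\cL$ preserve $\mathcal N$ and $\mathcal X$, so they commute with $\Pi$. Set
\[
h=\big(\tilde L_-^{1/2}\tilde L_+\tilde L_-^{1/2}\big)^{1/2},\qquad
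\cU\eta=h^{1/2}\tilde L_-^{-1/2}\Re\eta+ih^{-1/2}\tilde L_-^{1/2}\Im\eta .
\]
The operator $h$ is self-adjoint and strictly positive, and it commutes with rotations. One checks directly that
\begin{equation}\label{diag}
\cU\, i\tilde\cL=ih\,\cU,\qquad(h\,\cU\eta,\cU\zeta)=(\tilde\cL\eta,\zeta).
\end{equation}

\begin{Lem}\label{Lloc}
We have $K_0:=h-L_-\in\cC^{-1}$ and $\cU^{\pm1}-1\in\cC^{-3}$.
\end{Lem}

\begin{proof}
Let $L$ be self-adjoint and strictly positive, with $L-L_-^k\in\cC^{2k-1}$ and $k\in\{1,2\}$. Then, for $\lambda\ge0$ and $0\le\tau\le1$,
\begin{equation}\label{res}
\|(L+\lambda)^{-1}\|_{H^{s,a}\to H^{s+2k\tau,a}}\lesssim(1+\lambda)^{\tau-1}.
\end{equation}
For $a=0$ this follows from elliptic regularity and the spectral theorem. For positive integers $a$ it follows by induction from $[y,(L+\lambda)^{-1}]=(L+\lambda)^{-1}[L,y](L+\lambda)^{-1}$. Duality and interpolation give the other $a$.

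Take $L=\tilde L_-$ and use $L^{-1/2}=\pi^{-1}\int_0^\infty\lambda^{-1/2}(L+\lambda)^{-1}d\lambda$. We see that $\tilde L_-^{\pm1/2}$ maps $H^{s,a}$ to $H^{s\mp1-\delta,a}$ for every $\delta>0$. Hence $h^2-\tilde L_-^2\in\cC^{\delta}$ for every $\delta>0$. For $0<|b|<1$,
\[
h^{2b}-\tilde L_-^{2b}=\frac{\sin\pi b}\pi\int_0^\infty\lambda^b(h^2+\lambda)^{-1}(h^2-\tilde L_-^2)(\tilde L_-^2+\lambda)^{-1}d\lambda .
\]
By \eqref{res} with $k=2$, this operator lies in $\cC^{4b-4+\delta}$ for every $\delta>0$. Take $b=\frac12$ and $b=\pm\frac14$.
\end{proof}

Let $V=\phi[Q^2]$, $H_0=-\frac12\Delta-V$, and $H=h-\omega=H_0+K_0$. Newton's theorem gives
\[
c\jy^{-1}\le V\le M(Q)/|y|,\qquad|\partial^\beta V|\lesssim\jy^{-1-|\beta|},\qquad2V+y\cdot\nabla V\ge V .
\]
Let $R_0(z)=(H_0-z)^{-1}$ and $\Gamma=\{\Re z\ge0,\ \Im z>0\}$. For such a potential the following facts are known.
\begin{enumerate}
\item[(R1)] The operator $\jy^{-1}R_0(z)\jy^{-1}$ is bounded uniformly in $z\in\Gamma$, and tends to $0$ in norm as $|z|\to\infty$.
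\item[(R2)] For each $k\ge1$ there is $a$ such that $\jy^{-a}R_0(z)^k\jy^{-a}$ is bounded uniformly on bounded subsets of $\Gamma$.
\end{enumerate}
Near $z=0$ these are the main theorems of \cite{FS} with decay exponent $\mu=1$, for which any weight exponent above $\frac34$ is allowed in (R1). Near positive energies they follow from \cite{JMP}, since $H_0$ has no positive eigenvalues. For large $z$, see \cite{Je}.

\begin{Lem}\label{Llap}
The projection $P_e$ onto the eigenfunctions of $H$ with positive eigenvalues has finite rank, and its range consists of rapidly decreasing functions. For $\Re z\ge0$ and $\Im z\ne0$,
\begin{equation}\label{lap}
\|\jy^{-1}(H-z)^{-1}(1-P_e)\jy^{-1}\|\lesssim1+|z|^{-1}.
\end{equation}
\end{Lem}

\begin{proof}
Let $\varpi=(\sum_{a\ge0}c_a\jy^a)^{-1}$, where $c_a=2^{-a}(a!+\|\jy^aK_0\jy^a\|)^{-1}$. Then $\varpi$ decays faster than any power, and $K_1=\varpi^{-1}K_0\varpi^{-1}$ is compact. Put $M_0(z)=\varpi R_0(z)\varpi$ and $M_1(z)=\varpi(H-z)^{-1}\varpi$. On $\Gamma$,
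\[
(1+M_0K_1)M_1=M_0,\qquad(1+M_0K_1)^{-1}=1-M_1K_1,\qquad\|M_1(z)\|\lesssim1/\Im z .
\]
By (R1), $M_1$ is bounded for large $|z|$. By (R2), $M_0$ has a Taylor expansion to every order in $z-\lambda$ at each $\lambda\ge0$.

Fix $\lambda\geq0$. Choose $F$ of finite rank such that $A(z)=1+M_0(z)K_1+F$ is invertible near $\lambda$. Let $d(z)$ be the determinant of $1-FA(z)^{-1}$ on the range of $F$. The inverse of this matrix is $O(1/\Im z)$, so $|d(z)|\gtrsim(\Im z)^{\operatorname{rank}F}$. Hence the Taylor series of $d$ at $\lambda$ is not zero. By Cramer's rule, near $\lambda$ in $\Gamma$,
\[
M_1(z)=\sum_{l=1}^{l_0}B_l(z-\lambda)^{-l}+O(1).
\]
The bound $\|M_1\|\lesssim1/\Im z$ forces $B_l=0$ for $l\ge2$. By the spectral theorem, $B_1=-\varpi1_{\{\lambda\}}(H)\varpi$. This operator has finite rank, because $(1+M_0(\lambda)K_1)B_1=0$. A finite covering now shows that $P_e$ has finite rank, and that \eqref{lap} holds on $\Gamma$ with $\varpi$ in place of $\jy^{-1}$.

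Since $H$ commutes with rotations, the range of $P_e$ is spanned by eigenfunctions of the form $|y|^{-1}v(|y|)$ times a spherical harmonic of some degree $l$, with $v$ real. If $\lambda>0$ is the eigenvalue, then
\[
v''+pv=f,\qquad p(\tau)=2\lambda+2V(\tau)-l(l+1)\tau^{-2},
\]
and $f$ is rapidly decreasing by Lemma \ref{Lloc}. For large $\tau$, the function $\mathfrak e=(v'^2+pv^2)^{1/2}$ is square integrable and satisfies $|\mathfrak e'|\lesssim\tau^{-2}\mathfrak e+|f|$. Hence $\mathfrak e(\tau)\lesssim\int_\tau^\infty|f|$, which decreases rapidly.

Finally, the operator $R^\perp=(H-z)^{-1}(1-P_e)$ satisfies
\[
R^\perp=R_0(1-P_e)-R_0K_0R^\perp=(1-P_e)R_0-R^\perp K_0R_0 .
\]
With (R1), these identities replace $\varpi$ by $\jy^{-1}$, first on the left and then on the right. Taking adjoints covers $\Im z<0$.
\end{proof}

Put $P_c=1_{(0,\infty)}(H)-P_e$ and $B=\omega^{-1}H(1-P_c)$.

\begin{Lem}\label{LB}
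The operator $B$ is bounded from $L^2$ to $H^{2,3/4}$.
\end{Lem}

\begin{proof}
For $0<\delta\le\omega$ let $P_\delta=1_{(-\infty,-\delta]}(H)$ and $R_\delta=2M(Q)/\delta$. Then
\[
H'=-\tfrac12\Delta-V1_{|y|\ge R_\delta}\ge-\delta/2 .
\]
Let $f$ be smooth and bounded, zero for $|y|\le R_\delta$, with $0\le f\le|y|$ and $|\nabla f|+|\Delta f|\le C$. The operator
\[
C_f=H'fP_\delta-fP_\delta H=-(\nabla f\cdot\nabla+\tfrac12\Delta f+fK_0)P_\delta
\]
is bounded uniformly in $\delta$ and $f$. Therefore
\[
\|fP_\delta\|=\Big\|\int_0^\infty e^{-\tau H'}C_f\,e^{\tau H}P_\delta\,d\tau\Big\|\lesssim\delta^{-1}.
\]
Let $f$ increase to a function which is at least $|y|-R_\delta-1$. We get $\|\jy P_\delta\|\lesssim\delta^{-1}$, and so $\|\jy^{3/4}P_\delta\|\lesssim\delta^{-3/4}$. Since $\omega B=HP_e-\int_0^\omega P_\delta\,d\delta$, the operator $\jy^{3/4}B$ is bounded. So is $\jy^{3/4}HB=\omega\jy^{3/4}B^2$. Elliptic regularity finishes the proof.
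\end{proof}

\begin{proof}[Proof of Proposition \ref{Plin}]
Choose a real $\Theta\in C_c^\infty(\R)$ equal to $1$ on an interval which contains $[0,\omega]$ and all eigenvalues of $h$. Put
\[
f_1(\lambda)=(1-\lambda\Theta(\lambda)/\omega)1_{\lambda>\omega},\qquad f_2(\lambda)=(1-\Theta(\lambda))1_{\lambda>\omega}.
\]
These functions are bounded and Lipschitz, and they vanish for $\lambda\le\omega$. Moreover
\begin{equation}\label{split}
1+B=P_c+\omega^{-1}h(1-P_c)=\omega^{-1}h\Theta(h)+f_1(h)P_c,\qquad1-\Theta(h)=f_2(h)P_c .
\end{equation}
With $\psi=\cU\Pi\eta$, define
\[
\begin{gathered}
q(\eta,\eta)=((1+B)\psi,\psi)+(\eta,Q)^2+|(\eta,i\nabla Q)|^2,\\
\eta^\flat=\cU^{-1}\Theta(h)\psi,\qquad\ell(\eta)=\sum_{a=1,2}\|\jy^{-1}f_a(h)P_c\psi\| .
\end{gathered}
\]

(i) The bound on $K$ follows from Lemmas \ref{Lloc} and \ref{LB}, since $1-\Pi$ has a Schwartz kernel. The commutator $[h,y]$ is $h$-bounded. So, by the Helffer--Sj\"ostrand formula, $\Theta(h)$ and $h\Theta(h)$ preserve $H^{0,1}$. Thus $\Theta(h)$ maps $H^{0,1}$ to $H^{2,1}$, and duality gives the weighted bound on $\flat$. The other assertions follow from \eqref{diag} and $\ker\cL\subset\mathcal N$.

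(ii) If $i\partial_t\eta=\cL\eta$, then $i\partial_t\psi=h\psi$, and $(\eta,Q)$ and $(\eta,i\nabla Q)$ are constant. So $q$ is conserved. All three of these quantities vanish for $\eta\in\ker\cL$.

(iii) The operator $1+B$ is strictly positive by \eqref{split}. Under the orthogonality conditions,
\[
\|(1-\Pi)\eta\|\lesssim|(\eta,Q)|+|(\eta,i\nabla Q)| .
\]
This gives the lower bound for $q$.

The projection $\cU\Pi\cU^{-1}$ commutes with the group $e^{-ith}$. Hence it commutes with $\cos(th)$, and so with every bounded real function of $h$. Thus $\eta^\flat\in\mathcal X$, and also $i\cL\eta^\flat\in\mathcal X$. By \eqref{diag}, for all $\zeta$,
\[
(h\Theta(h)\psi,\cU\Pi\zeta)=(\cL\eta^\flat,\Pi\zeta)=(\cL\eta^\flat,\zeta).
\]
Take $\zeta=iG(\eta)$ and use \eqref{split} and \eqref{G}. We find that $q(\eta,iG(\eta))=\omega^{-1}(\cL\eta^\flat,iG(\eta))$, up to the error allowed in (iii). Finally,
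\[
\eta-\eta^\flat=(1-\Pi)\eta+\cU^{-1}f_2(h)P_c\psi .
\]
So, by the second inequality in \eqref{G}, we may replace $G(\eta)$ by $G(\eta^\flat)$ with an error of the same size.

(iv) Let $f$ be bounded and Lipschitz, and zero for $\lambda\le\omega$. Then
\[
f(h)P_c(h-z)^{-1}=\big(f(h)-f(\Re z)\big)(h-z)^{-1}(1-P_e)+f(\Re z)(h-z)^{-1}(1-P_e).
\]
The first term is uniformly bounded on $L^2$. In the second, the factor $f(\Re z)$ cancels the singularity in \eqref{lap}. Hence
\[
\sup_{\Im z\ne0}\|\jy^{-1}f(h)P_c(h-z)^{-1}\jy^{-1}\|<\infty .
\]
Now $\partial_t\psi=-ih\psi-\cU\Pi(iF'+iF'')$, and $\cU\Pi$ is bounded on $L^2$ and on $H^{0,1}$. With $f=f_a^2$, Kato's theorem \cite{Kato} gives
\[
\|\jy^{-1}f_a(h)P_ce^{-ith}\psi_0\|_{L^2(\R;L^2)}\lesssim\|\psi_0\| .
\]
This controls the contributions of $\eta(t_0)$ and $F''$. With $f=f_a$, Plancherel's theorem in $t$ controls the contribution of $F'$.
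\end{proof}

\section{The approximate solution and parabolic pairs}

Since $\ddot x_j=O(t^{-4/3})$, each velocity has a limit, which it approaches at the rate $O(t^{-1/3})$. Treating equal and distinct limits separately, we see that $z=x_j-x_k$ satisfies
\begin{equation}\label{zz}
|\dot z|\lesssim|z|/t,\qquad|\ddot z|\lesssim|z|/t^2 .
\end{equation}

The next lemma is a low-order version of the construction in \cite{KMR}.

\begin{Lem}\label{Lapp}
There is a function $U$ satisfying \eqref{ref} with $\sigma=1$.
\end{Lem}

\begin{proof}
Let $P_j(t,y)$ be the sum of the terms of degrees $2$, $3$ and $4$ in the Taylor expansion of $\sum_{k\ne j}m_k|y+x_j-x_k|^{-1}$ at $y=0$. These terms are harmonic polynomials. By \eqref{zz}, the $l$th time derivatives of their coefficients are $O(r^{-3}t^{-l})$ for $l\le2$.

On spherical harmonics of degree at least $2$ we have $L_\pm=\tilde L_\pm$. So $L_\pm$ are invertible there, and by \eqref{res} their inverses preserve the Schwartz class. With $\omega=\omega_j$, put
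\[
w_j=L_+^{-1}(P_jQ_j)+iL_-^{-1}L_+^{-1}(\partial_tP_j\,Q_j),\qquad U=R+\sum_j\cG_jw_j .
\]
Then $w_j=O(r^{-3})$ in every Schwartz seminorm. By \eqref{frame},
\[
\cE=\sum_j\cG_j(i\partial_tw_j-\cL_jw_j+P_jQ_j)+O_{H^1}(r^{-6}).
\]
The error collects the Taylor remainder, the products $P_jw_j$, the terms at least quadratic in the $w_k$, exponentially small overlaps, and the fields $\phi[Q_k\Re w_k]$ at the other solitons. These fields are $O(r^{-6})$ there, because $Q_k\Re w_k$ has no monopole or dipole moment. The bracket equals $-\partial_t\Im w_j=O(r^{-3}t^{-2})$, and $r^{-6}\le r^{-3}t^{-2}$.
\end{proof}

\begin{Lem}\label{Lpair}
Suppose that $|x_j-x_k|\ge ct^{2/3}$ for $j\ne k$, and that no three bodies have the same limiting velocity. Then $|\cH(t)|\le\frac49t^{-2}+O(t^{-8/3})$.
\end{Lem}

\begin{proof}
Up to $O(t^{-3})$, the matrix $\cH$ is block diagonal. There is one nonzero block for each pair $j,k$ with a common limiting velocity. Put $z=x_j-x_k$ and $\mu=m_j+m_k$. The block is symmetric for $|\cdot|_m$, and its eigenvalues are $0$, $2\mu|z|^{-3}$ and $-\mu|z|^{-3}$.

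We have $|z|\asymp t^{2/3}$, $\dot z=O(t^{-1/3})$ and $\ddot z=-\mu z|z|^{-3}+O(t^{-7/3})$. It follows that $\frac12|\dot z|^2-\mu/|z|=O(t^{-5/3})$ and that $z\times\dot z$ is bounded. Hence
\[
\Big(\frac{d|z|}{dt}\Big)^2=\frac{2\mu}{|z|}\big(1+O(t^{-2/3})\big).
\]
Integration gives $|z|^3=\frac92\mu t^2(1+O(t^{-2/3}))$, which proves the lemma.
\end{proof}

\end{document}
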